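\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Realizing homology classes by immersions]{The exact range for realizing mod 2 homology classes by immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $k>1$ we determine the least dimension of a closed manifold carrying a mod $2$ homology class of codimension $k$ which is not realized by an immersion. It is $2k+2$, unless $k+1$ is a power of two, in which case it is $2k+4$. We also show that maps of bounded corank do not realize all classes. It follows that stable maps which omit even one multi-singularity do not do so either.
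\end{abstract}

\section{Introduction}

A smooth map $f\co M^{n-k}\to N^n$ of closed manifolds \emph{realizes} the class $x\in H^k(N;\Z_2)$ if $x$ is Poincar\'e dual to $f_*[M]$. Grant and Sz\H{u}cs \cite{GS} proved that for each $k>1$ some class of degree $k$ is not realized by any immersion. Their examples have dimension $4k+3$ for $k$ even and $4k+15$ for $k$ odd. We answer two questions which this raises. In exactly which dimensions do immersions suffice? When they do not, which singularities can be forced to appear?

\begin{thm}\label{main}
Let $k>1$, and put
\[
n(k)=\begin{cases}2k+4&\text{if $k+1$ is a power of $2$,}\\ 2k+2&\text{otherwise.}\end{cases}
\]
If $n<n(k)$, then every class in $H^k(N;\Z_2)$, for every closed $n$-manifold $N$, is realized by an immersion. If $n\geq n(k)$, then there are a closed $n$-manifold $N$ and a class in $H^k(N;\Z_2)$ which is not realized by an immersion.
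\end{thm}

For instance, the first such class of degree $3$ occurs in dimension $10$, where \cite{GS} gives $27$. For odd $k$ our examples are detected by the following obstruction. (We put $Sq^i=0$ for $i<0$.)

\begin{thm}\label{obstr}
If $x\in H^k(N;\Z_2)$ is realized by an immersion, then there are classes $y_j\in H^{k+2^j}(N;\Z_2)$, $j\geq1$, satisfying both of the equations
\begin{align}
\sum_{j\geq1}Sq^{k+2-2^j}y_j&=(Sq^1x)^2,\label{E1}\\
\sum_{j\geq1}Sq^{k+3-2^j}y_j&=0.\label{E2}
\end{align}
\end{thm}

We turn to the second question. Say that $f$ has \emph{corank at most $c$} if $\dim\ker df_p\leq c$ for all $p\in M$. Immersions are the case $c=0$, and Morin maps have corank at most $1$.

\begin{thm}\label{corank}
For every $k>1$ and $c\geq0$ there are a closed manifold $N$ and a class in $H^k(N;\Z_2)$ which is not realized by any smooth map of corank at most $c$.
\end{thm}

As in \cite{GS}, a \emph{multi-singularity} is a finite multiset $\theta$ of stable local singularities. A \emph{$\theta$-point} of a stable map $f$ is a point of $N$ whose preimage is finite and has local singularities $\theta$. Given a set $\tau$ of multi-singularities, $f$ is a \emph{$\tau$-map} if each point of its image is a $\theta$-point for some $\theta\in\tau$.

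\begin{cor}\label{multi}
Let $\theta$ be a non-empty multi-singularity of codimension $k>1$. There are a closed manifold $N$ and a class $x\in H^k(N;\Z_2)$ such that any stable map realizing $x$ has a $\theta$-point. So if $\tau$ omits a single non-empty multi-singularity, then $\tau$-maps do not realize all classes of degree $k$.
\end{cor}

These questions go back to Thom \cite{Th}, who showed that every mod $2$ class is realized by some map, and by an embedding if $k=1$ or $n\leq 2k$. The obstructions of \cite{GS} are Bocksteins of squares; the simplest says that $x^2$ must be the reduction of an integral class. Teichner \cite{Te}, working on real algebraic cycles, had constructed a $6$-manifold with a class of degree $2$ violating this condition, and Caldini \cite{Ca} points out that this class is therefore not realized by an immersion. Thus the example needed for $k=2$ was known, and our examples for even $k$ are a short step from it. The substance of Theorem \ref{main} lies in the odd codimensions, where I know of no earlier improvement on $4k+15$. Related problems for integral and twisted classes are treated in \cite{CG} and \cite{GJS}.

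Non-realizability by $\tau$-maps was proved for \emph{finite} $\tau$ in \cite[Theorem 1.3]{GS}, by comparing growth rates of cohomology groups; see \cite{GS2,GST} for further results of this kind. Cs\'epai \cite[Section 5.5]{Cs} asked what happens for infinite $\tau$, and for sets of local singularities with unrestricted multiplicities. Corollary \ref{multi} settles this for every $\tau$ other than the set of all multi-singularities. Our proof of Theorem \ref{corank} gives no bound on the dimension of $N$.

In Section 2 we prove Theorem \ref{obstr}. Section 3 constructs the examples of dimension $n(k)$, and Section 4 shows that there are none of smaller dimension. In Section 5 we use Lannes' functor $T$ to prove a vanishing result for maps into the cohomology of $K(\Z_2,2)$. Theorem \ref{corank} and Corollary \ref{multi} are deduced in Sections 6 and 7.

\emph{From now on, (co)homology has coefficients in $\Z_2$ unless others are shown, and $\A$ denotes the mod $2$ Steenrod algebra.}

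\section{Obstructions to realization by immersions}

We use the following consequence of the work of Wells \cite{We}.

\begin{prop}[{\cite[Proposition 2.1]{GS}}]\label{Wells}
A class $x\in H^k(N)$ is realized by an immersion if and only if it is the pullback of the Thom class under a stable homotopy class of maps $N_+\to MO(k)$.
\end{prop}

In particular, the classes realized by immersions are preserved under pullback by continuous maps of closed manifolds.

Let $H=H^*(BO)=\Z_2[w_1,w_2,\dots]$, and let $E$ be the spectrum $\Sigma^kMO$. Then $H^*(E)=HU$, where the Thom class $U$ has degree $k$ and $Sq^iU=w_iU$. A map $f\co M^{n-k}\to N^n$ with virtual normal bundle $\nu_f$ determines a map of spectra $N_+\to E$, by the Pontrjagin--Thom construction. This induces the $\A$-linear map
\[
\varphi_f\co HU\to H^*(N),\qquad \varphi_f(aU)=f_!\big(a(\nu_f)\big),
\]
and $\varphi_f(U)$ is the class realized by $f$.

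By Thom \cite{Th}, $E$ is a wedge of mod $2$ Eilenberg--Mac Lane spectra. So $HU$ is a free $\A$-module, and every degree-preserving $\A$-linear map $HU\to H^*(N)$ is induced by a map $N_+\to E$. If a homogeneous class $a\in H$ is non-zero as a normal Stiefel--Whitney number of some closed manifold, then $aU$ is indecomposable over $\A$. Such classes $aU$, of pairwise distinct degrees, therefore form part of an $\A$-basis.

\begin{lemma}\label{ident}
Let $\varphi\co HU\to H^*(N)$ be $\A$-linear and degree-preserving, and put $x=\varphi(U)$ and $y_j=\varphi(w_1^{2^j}U)$. Then $\varphi(w_{k+1}U)=0$, and
\begin{align*}
\varphi(w_1w_{k+1}U)&=(Sq^1x)^2+\sum_{j\geq1}Sq^{k+2-2^j}y_j,\\
\varphi(w_1w_{k+2}U)&=\sum_{j\geq1}Sq^{k+3-2^j}y_j.
\end{align*}
\end{lemma}

\begin{proof}
First, $\varphi(w_{k+1}U)=Sq^{k+1}x=0$. Next, with $w_i=0$ for $i<0$, the Cartan formula gives
\[
Sq^{m+1-2^j}\big(w_1^{2^j}U\big)=w_1^{2^j}w_{m+1-2^j}U+w_1^{2^{j+1}}w_{m+1-2^{j+1}}U .
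\]
The sum of these equations over $j\geq0$ telescopes. As $w_1U=Sq^1U$, we obtain
\[
w_1w_mU=Sq^mSq^1U+\sum_{j\geq1}Sq^{m+1-2^j}\big(w_1^{2^j}U\big).
\]
Apply $\varphi$ with $m=k+1$ and $m=k+2$, noting that $Sq^1x$ has degree $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstr}]
If $f$ is an immersion then $w_{k+1}(\nu_f)=w_{k+2}(\nu_f)=0$. Apply Lemma \ref{ident} to $\varphi_f$.
\end{proof}

\section{Examples in the critical dimension}

We begin with even $k$. The $6$-manifold below is a version of Teichner's construction \cite{Te}.

\begin{prop}\label{even}
For even $k\geq 2$, some closed orientable $(2k+2)$-manifold has a class of degree $k$ which is not realized by an immersion.
\end{prop}

\begin{proof}
Let $L$ be the lens space $S^3/\Z_4$, and let $a\in H^1(L)$ and $s\in H^1(S^1)$ be the generators. Then $a^2=s^2=0$. Let $t$ generate $H^2(L;\Z)\cong\Z_4$. Its reduction $\bar t$ satisfies $\bar tas\neq0$ in $H^4(L\times S^1)$.

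Let $\xi$ be the sum of the three line bundles over $L\times S^1$ with first Stiefel--Whitney classes $a$, $s$ and $a+s$. Then $w(\xi)=1+as$. The sphere bundle $\pi\co S(\xi)\to L\times S^1$ is a closed orientable $6$-manifold. Since $w_3(\xi)=0$, there is a class $u\in H^2(S(\xi))$ whose coboundary is the Thom class $U_\xi$. The coboundary of $u^2=Sq^2u$ is $w_2(\xi)U_\xi$. Hence $\pi_!(u^2)=as$, and $\bar tu^2\neq0$.

Put $N=S(\xi)\times\C P^{k-2}$ and $x=u\times h^{(k-2)/2}$, where $h$ is the hyperplane class. Then $\bar tx^2\neq0$ in $H^{2k+2}(N)$. If $x^2$ were the reduction of an integral class $b$, then $tb$ would be a non-zero torsion element of $H^{2k+2}(N;\Z)\cong\Z$. So $x^2$ is not such a reduction. By \cite[Theorem 1.2]{GS}, the square of a class realized by an immersion is always the reduction of an integral class.
\end{proof}

For the rest of this section $k\geq3$ is odd. Let $F$ be the Stiefel manifold of orthonormal $2$-frames in $\R^{k+2}$, that is, the unit tangent bundle of $S^{k+1}$. It is stably parallelizable, of dimension $2k+1$. Since the Euler number of $S^{k+1}$ is $2$, the cohomology of $F$ has basis $1$, $x_F$, $Sq^1x_F$, $x_FSq^1x_F$, where $x_F$ has degree $k$. We shall place $F$ inside two larger manifolds $Q$ and $P$.

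\begin{lemma}\label{order2}
Let $K=K(\Z_2,k)$. The reduced oriented bordism group $\tilde\Omega_{2k+1}(K)$ is annihilated by $2$.
\end{lemma}

\begin{proof}
The groups $\tilde H_p(K;\Z)$ are finite $2$-groups. At the prime $2$ the spectrum $MSO$ is a wedge of Eilenberg--Mac Lane spectra, so $\tilde\Omega_{2k+1}(K)\cong\bigoplus_p\tilde H_p(K;\Omega_{2k+1-p})$; see \cite[Section 14]{CF}. It suffices to show that $2\tilde H_p(K;\Z)=0$ for $p\leq2k+1$. This holds if $\ker Sq^1=\operatorname{im}Sq^1$ in $\tilde H^p(K)$ for $p\leq 2k+1$.

By Serre's theorem \cite{Se}, the classes $Sq^I\iota$, with $I=(i_1,i_2,\dots)$ admissible of excess at most $k$, are linearly independent. Together with $\iota Sq^1\iota$ they form a basis of $\tilde H^*(K)$ in degrees at most $2k+1$. In this range the only $I$ of excess $k$ is $(k)$, whose first entry is odd. Therefore $Sq^1$ sends the classes $Sq^I\iota$ with $i_1$ even, including $\iota$, to distinct classes of the same family with $i_1$ odd. It sends $\iota Sq^1\iota$ to $Sq^{k+1}Sq^1\iota$, whose first entry is even. So $\ker Sq^1$ is spanned by the $Sq^I\iota$ with $i_1$ odd, and these lie in $\operatorname{im}Sq^1$.
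\end{proof}

\begin{lemma}\label{Q}
There is a closed $(2k+2)$-manifold $Q$, containing $F$ with trivial normal bundle, such that $x_F$ extends to a class $x_Q\in H^k(Q)$ with $\langle(Sq^1x_Q)^2,[Q]\rangle=1$. For $y\in H^{2k+2-i}(Q)$ we have
\[
\langle Sq^iy,[Q]\rangle=\begin{cases}\langle y,[F]\rangle&\text{if $i=1$,}\\0&\text{if $i>1$ is odd.}\end{cases}
\]
\end{lemma}

\begin{proof}
As $F$ bounds a disc bundle, $(F,x_F)$ defines an element of $\tilde\Omega_{2k+1}(K)$. By Lemma \ref{order2} there is a compact oriented manifold with oriented boundary $F\sqcup F$, and a map from it to $K$ which restricts to $x_F$ on both copies. Glue the two copies by the identity to obtain $Q$ and $x_Q$.

The complement of $F$ in $Q$ is oriented, and the orientation jumps across $F$. So $w_1(Q)$ is dual to $F$, which gives the case $i=1$. For odd $i>1$,
\[
\langle Sq^iy,[Q]\rangle=\langle Sq^1Sq^{i-1}y,[Q]\rangle=\langle Sq^{i-1}y,[F]\rangle=0,
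\]
because the Wu classes of $F$ vanish in positive degrees. Finally $(Sq^1x_Q)^2=Sq^1(x_QSq^1x_Q)$ evaluates to $\langle x_FSq^1x_F,[F]\rangle=1$.
\end{proof}

\begin{lemma}\label{P}
There is a closed orientable $(2k+3)$-manifold $P$, containing $F$ with trivial normal bundle, such that $x_F$ extends over $P$. For $y\in H^{2k+3-i}(P)$ we have
\[
\langle Sq^iy,[P]\rangle=\begin{cases}\langle y,[F]\rangle&\text{if $i=2$,}\\0&\text{if $i>2$.}\end{cases}
\]
\end{lemma}

\begin{proof}
Identify $F$ with the regular level set $\{z\in\C^{k+2}\mid\sum z_a^2=0,\ |z|^2=2\}$, on which $S^1$ acts by scalar multiplication. Let $P=S^3\times_{S^1}F$, a bundle over $S^2$ with fibre $F$. Since $H^{k-1}(F)=0$, the Wang sequence shows that $x_F$ extends over $P$.

Let $\lambda$ be the pullback to $P$ of the Hopf line bundle. The class $s=w_2(\lambda)$ is dual to $F$, and $Sq(s)=s$, $s^2=0$. The defining equations of $F$ show that $TP$ is stably $(k+2)\lambda-\lambda^{\otimes2}$. So $w(P)=(1+s)^{k+2}=1+s$, and the total Wu class of $P$ is $1+s$.
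\end{proof}

\begin{prop}\label{odd}
For odd $k\geq3$, some closed manifold of dimension $n(k)$ has a class of degree $k$ which is not realized by an immersion.
\end{prop}

\begin{proof}
Suppose that $k+1$ is not a power of $2$. Then every non-negative exponent $k+2-2^j$ in \eqref{E1} is odd and greater than $1$. By Lemma \ref{Q}, equation \eqref{E1} has no solution for $x_Q$, and Theorem \ref{obstr} applies.

Now let $k+1=2^r$, so $r\geq2$. Plumb $Q\times D^2$ and $P\times D^1$ together along $F$. That is, identify $(F\times D^1)\times D^2\subset Q\times D^2$ with $(F\times D^2)\times D^1\subset P\times D^1$, and smooth the corners. The result is a compact $(2k+4)$-manifold which retracts onto $Q\cup_FP$. So does its double $N$. By the Mayer--Vietoris sequence, the two extensions of $x_F$ come from a class on $Q\cup_FP$. Let $x\in H^k(N)$ be its pullback.

Suppose that classes $y_j\in H^*(N)$ satisfy \eqref{E1} and \eqref{E2}. Only the terms with $j\leq r$ occur. Evaluating \eqref{E1} on $[Q]$ gives $\langle y_r,[F]\rangle=1$, by Lemma \ref{Q}. Evaluating \eqref{E2} on $[P]$ gives $\langle y_r,[F]\rangle=0$, by Lemma \ref{P}. So there is no solution, and Theorem \ref{obstr} applies again.
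\end{proof}

\section{Immersions below the critical dimension}

Form the cofibre sequence of spectra
\[
\Sigma^\infty MO(k)\longrightarrow E\longrightarrow C.
\]
By Proposition \ref{Wells}, a class $x\in H^k(N)$ is realized by an immersion if there is a map $\zeta\co N_+\to E$ with $\zeta^*U=x$ whose composite $\bar\zeta\co N_+\to C$ is null. The cohomology of $C$ is the submodule $(w_{k+1},w_{k+2},\dots)U$ of $HU$. Since the pair $(BO,BO(k))$ is $k$-connected, $C$ is $2k$-connected. Throughout this section we may assume that $N$ is connected.

\begin{prop}\label{low}
If $k>1$ and $\dim N\leq2k+1$, then every class $x\in H^k(N)$ is realized by an immersion.
\end{prop}

\begin{proof}
Let $G=\pi_{2k+1}(C)=H_{2k+1}(C;\Z)$. By the twisted Thom isomorphism and the relative Hurewicz theorem, $G$ is a quotient of $\pi_{k+1}(BO,BO(k))=\pi_k(O/O(k))$. The latter is $\Z$ for $k$ even and $\Z_2$ for $k$ odd. The class $w_{k+1}U$ gives a surjection $G\to\Z_2$, so $G\cong\Z_2$ for $k$ odd. For $k$ even, the twisted Euler class shows that $H_{2k}(MO(k);\Z)$ is infinite. The homology groups of $E$ are finite, so $G$ is infinite, and $G\cong\Z$.

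Choose any $\zeta$ with $\zeta^*U=x$. Then $\bar\zeta$ lies in $[N_+,C]=H^{2k+1}(N;G)$. This group is $0$, $\Z$ or $\Z_2$, and mod $2$ reduction is injective on its torsion subgroup. Now $2\bar\zeta=0$, since $2\zeta=0$. The reduction of $\bar\zeta$ is $\zeta^*(w_{k+1}U)=Sq^{k+1}x=0$. Hence $\bar\zeta=0$.
\end{proof}

To gain two more dimensions when $k+1$ is a power of $2$, we first identify all the obstructions.

\begin{lemma}\label{lift}
Suppose that $q=k+1$ is divisible by $4$ and that $\dim N\leq2k+3$. Then $\bar\zeta$ is null provided that $\zeta^*$ annihilates the classes
\[
g_1=w_qU,\qquad g_2=w_1w_qU,\qquad g_3=w_1w_{q+1}U,\qquad g_4=w_2w_qU.
\]
\end{lemma}

\begin{proof}
Wu's formula gives
\[
Sq^1(w_mU)=(m-1)w_{m+1}U,\qquad Sq^2(w_mU)=\Big(\tbinom{m-1}{2}w_{m+2}+w_1w_{m+1}+w_1^2w_m\Big)U.
\]
Thus $g_1$ is a basis of $H^{2k+1}(C)$, and $Sq^1g_1=w_{q+1}U$ and $g_2$ form a basis of $H^{2k+2}(C)$. A basis of $H^{2k+3}(C)$ is given by $g_3$, $g_4$ and
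\[
Sq^2g_1=(w_{q+2}+w_1w_{q+1}+w_1^2w_q)U,\qquad Sq^1g_2=(w_1w_{q+1}+w_1^2w_q)U.
\]
In degree $2k+4$ we find the linearly independent classes
\begin{align*}
Sq^3g_1&=w_{q+3}U,& Sq^2Sq^1g_1&=(w_1w_{q+2}+w_1^2w_{q+1})U,\\
Sq^1g_3&=w_1^2w_{q+1}U,& Sq^2g_2&=(w_1w_{q+2}+w_1^3w_q)U,\\
&& Sq^1g_4&=(w_2w_{q+1}+w_3w_q+w_1w_2w_q)U.
\end{align*}
The classes $g_i$ define a map $g$ from $C$ to a wedge $\Pi$ of four mod $2$ Eilenberg--Mac Lane spectra. We have shown that $g^*$ is bijective in degrees at most $2k+3$ and injective in degree $2k+4$. So the cofibre of $g$ has no mod $2$ cohomology in degrees at most $2k+4$.

As $k$ is odd, the central element $-1$ of $O(k)$ reverses orientation, and so $\tilde H_*(MO(k);\Z[\frac12])=0$. It follows that the integral homology groups of $C$, and of the cofibre of $g$, are finite $2$-groups. Hence this cofibre is $(2k+4)$-connected, and $[N_+,C]\to[N_+,\Pi]$ is injective.
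\end{proof}

\begin{lemma}\label{solve}
Suppose that $q=k+1=2^r\geq4$ and that $\dim N\leq2k+3$. Then \eqref{E1} and \eqref{E2} have a common solution $y_1,\dots,y_r$ for every $x\in H^k(N)$.
\end{lemma}

\begin{proof}
Put $u=Sq^1x\in H^q(N)$. Taking $y_r=xu$ and the other $y_j$ zero solves \eqref{E1}, because $Sq^1(xu)=u^2$. If $\dim N\leq2k+2$, then \eqref{E2} is vacuous and we are done.

Let $\dim N=2k+3=2q+1$. We must show that $(u^2,0)$ lies in the image of the linear map
\[
\bigoplus_{j=1}^rH^{k+2^j}(N)\to H^{2q}(N)\oplus H^{2q+1}(N)
\]
given by the left-hand sides of the two equations. By Poincar\'e duality, a linear form which vanishes on this image is a pair $(z,\varepsilon)\in H^1(N)\oplus\Z_2$ such that
\begin{equation}\label{dual}
z\,Sq^{q+1-2^j}y+\varepsilon\,Sq^{q+2-2^j}y=0\qquad\text{for all }y\in H^{q-1+2^j}(N),\ 1\leq j\leq r.
\end{equation}
We have to deduce that $zu^2=0$.

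If $\varepsilon=0$, take $j=r$ and $y=xu$. If $\varepsilon=1$, then \eqref{dual} says that $(1+z)Sq(y)$ has no component in the top degree. Apply this to $y=z^{2^j-1}u$, for which
\[
(1+z)Sq(y)=z^{2^j-1}(1+z)^{2^j}Sq(u)=\big(z^{2^j-1}+z^{2^{j+1}-1}\big)Sq(u).
\]
Summing over $1\leq j\leq r$, we see that $(z+z^{2q-1})Sq(u)$ has no component in degree $2q+1$. Since $u$ has degree $q>2$, that component is $zu^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n=n(k)$ the examples are given by Propositions \ref{even} and \ref{odd}. For larger $n$, pull back to the product with a sphere. The resulting class restricts to the original one, so it is not realized by an immersion.

For $n<n(k)$, Proposition \ref{low} leaves only the case $q=k+1=2^r\geq4$ and $n\leq2k+3$. Let $x\in H^k(N)$, and choose $y_1,\dots,y_r$ as in Lemma \ref{solve}. The normal Stiefel--Whitney number $w_1^{2^j}$ is non-zero on $\R P^{2^j}$ for $j\geq1$. The total normal class of $\R P^2\times\R P^q$ is $(1+a)(1+b)^{q-1}$, where $a$ and $b$ are the generators. So its normal number $w_2w_q$ is $(ab+b^2)ab^{q-1}=a^2b^q\neq0$. Therefore the classes
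\[
U,\quad w_1^2U,\quad w_1^4U,\quad\dots,\quad w_1^qU,\quad w_2w_qU,
\]
which have distinct degrees, are part of an $\A$-basis of $HU$. Choose $\zeta\co N_+\to E$ such that $\zeta^*$ sends them to $x,y_1,y_2,\dots,y_r,0$ respectively. Then $\zeta^*g_4=0$, and $\zeta^*$ annihilates $g_1$, $g_2$ and $g_3$ by Lemma \ref{ident}. By Lemma \ref{lift}, $x$ is realized by an immersion.
\end{proof}

\begin{rem}
Suppose that we admit only orientable $N$. The threshold is still $n(k)$ for even $k$. The same holds when $k+1$ is a power of $2$: in the plumbing, replace $Q\times D^2$ by the disc bundle of $\det TQ\oplus\R$. For the other odd $k$, the sphere bundle of $\det TQ\oplus\R$ has a section, and so gives an orientable example of dimension $2k+3$. This is optimal if $k\equiv3\pmod4$. Indeed $(Sq^1x)^2=0$ in an orientable $(2k+2)$-manifold, so Lemma \ref{lift} applies with all $y_j=0$. For $k\equiv1\pmod4$ we have not decided whether the orientable threshold is $2k+2$ or $2k+3$.
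\end{rem}

\section{Maps into the cohomology of $K(\Z_2,2)$}

Let $Z=\tilde H^*(K(\Z_2,2))$. Call an $\A$-module $L$ \emph{negligible} if every $\A$-linear map $L\to Z$, of any degree, is zero. Negligible modules are closed under extensions and shifts of degree. For a finite $\Z_2$-vector space $V$ we write $H^*V$ for $H^*(BV)$, and we identify $H^2V$ with the space of quadratic forms on $V$.

\begin{prop}\label{key}
Let $W$ be a finite $\Z_2$-vector space and $D=(H^*W)^{GL(W)}$. Any $\A$-submodule $L\subseteq H^*W$ with $DL\subseteq L$ is negligible.
\end{prop}

This is an algebraic relative of Lee's theorem \cite{Lee} on the vanishing of the stable cohomotopy of $K(\Z_2,2)$, which we shall not use. We need the following facts about Lannes' functor \cite{La}, \cite[Chapter 3]{Sch}. The functor $T_V$ is left adjoint to $H^*V\otimes-$ on unstable $\A$-modules. It is exact, it commutes with tensor products, and it is covariant in $V$. There is an isomorphism of algebras, natural in $V$ and $W$,
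\[
T_VH^*W\cong\{\text{functions }g\co\Hom(V,W)\to H^*W\}.
\]
Under it, a linear map $\alpha\co V\to V'$ acts by $(\alpha_*g)(\rho)=g(\rho\alpha)$.

\begin{proof}[Proof of Proposition \ref{key}]
Let $\varphi\co L\to Z$ be $\A$-linear and lower degrees by $j$. If $j<0$ and $a\in L$ has degree $i$, then $\varphi(a)^2=\varphi(Sq^{i-j}a)=0$. So $\varphi=0$, since $H^*(K(\Z_2,2))$ is a polynomial ring. Assume from now on that $j\geq0$.

A quadratic form $\kappa$ on $V$ gives a homomorphism $\kappa^*\co Z\to H^*V$. The composite $\kappa^*\varphi\co L\to H^*V\otimes\Sigma^j\Z_2$ has an adjoint $\varphi_\kappa\co T_VL\to\Sigma^j\Z_2$. For a linear map $\alpha\co V\to V'$ and a form $\kappa'$ on $V'$ we have
\begin{equation}\label{nat}
\varphi_{\alpha^*\kappa'}=\varphi_{\kappa'}\circ\alpha_*.
\end{equation}
By exactness, $T_VL$ is a space of functions on $\Hom(V,W)$. It is a module over $T_VD=(T_VH^*W)^{GL(W)}$. In particular, it is closed under multiplication by the characteristic function of the set of $\rho\co V\to W$ with any given kernel.

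\smallskip
\emph{Claim. If $\kappa$ is hyperbolic, and $g\in T_VL$ satisfies $g(0)=0$, then $\varphi_\kappa(g)=0$.}
\smallskip

Let $d=\dim W$. Let $(V',\kappa')$ be the orthogonal sum of $(V,\kappa)$ and a hyperbolic space $V''$ of dimension $2m$, where $m>d+\binom d2$. Write $\alpha\co V\to V'$ for the inclusion, $\pi\co V'\to V$ for the projection, and $B$ for the polar form of $\kappa'$. For a subspace $S\subseteq V'$ of dimension at most $d$, let $1_S$ be the characteristic function of $\{\rho\co V'\to W\mid\ker\rho=S^\perp\}$. Put $\chi(S)=\varphi_{\kappa'}(1_S\cdot\alpha_*g)\in\Z_2$. By \eqref{nat},
\[
\varphi_\kappa(g)=\sum_S\chi(S).
\]
We show that the sum over each isometry class of subspaces vanishes. Fix a representative $S_0$ of such a class, and let $\mathcal E$ be the set of injective linear maps $e\co S_0\to V'$ which preserve $\kappa'$.

\emph{Step 1: $\chi(eS_0)$ depends only on $\pi e$, and is zero if $\pi e=0$.} Suppose that $\pi e_1=\pi e_2$, and put $S_i=e_iS_0$. By Witt's extension theorem there is an isometry $\gamma$ of $(V',\kappa')$ with $\gamma e_1=e_2$. For $v\in V$ and $s\in S_0$,
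\[
B(\gamma v,e_2s)=B(v,e_1s)=B(v,e_2s).
\]
So $\gamma v-v\in S_2^\perp$, and $\rho\gamma\alpha=\rho\alpha$ whenever $\ker\rho=S_2^\perp$. Hence $\gamma_*(1_{S_1}\cdot\alpha_*g)=1_{S_2}\cdot\alpha_*g$. Since $\gamma^*\kappa'=\kappa'$, equation \eqref{nat} gives $\chi(S_1)=\chi(S_2)$. If $\pi e=0$, then $V\subseteq(eS_0)^\perp$, and so $1_{eS_0}\cdot\alpha_*g=0$ because $g(0)=0$.

\emph{Step 2: for $p\co S_0\to V$ non-zero, the number of $e\in\mathcal E$ with $\pi e=p$ is divisible by $2^{m-d}$.} Choose a basis $s_1,\dots,s_l$ of $S_0$ such that $\ker p$ lies in the span of $s_1,\dots,s_{l-1}$. Write $e=(p,u)$ with $u\co S_0\to V''$. Whether $e$ is injective depends only on $u(s_1),\dots,u(s_{l-1})$. Once these are chosen, $u(s_l)$ is subject only to $l-1$ affine equations and one quadratic equation. By Ax's theorem \cite{Ax}, the number of zeros of a polynomial of degree at most $2$ on $\Z_2^\nu$ is divisible by $2^{\lceil\nu/2\rceil-1}$. Here $\nu\geq2m-l+1$, and the exponent is at least $m-l\geq m-d$.

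By Steps 1 and 2, the number of $e\in\mathcal E$ with $\chi(eS_0)=1$ is divisible by $2^{m-d}$. Each subspace isometric to $S_0$ is the image of exactly $|O(S_0)|$ elements of $\mathcal E$. The isometry group $O(S_0)$ embeds in $GL_d(\Z_2)$, so the $2$-part of its order divides $2^{\binom d2}$. Thus an even number of subspaces in the class have $\chi=1$. This proves the Claim.

Let $o\co V\to V$ be the zero map. For any $g\in T_VL$ the function $g-o_*g$ vanishes at $0$. So for hyperbolic $\kappa$, the Claim and \eqref{nat} give $\varphi_\kappa=\varphi_\kappa\circ o_*=\varphi_{o^*\kappa}$. The zero form induces the zero map on $Z$, and hence $\kappa^*\varphi=0$.

It remains to check that the maps $\kappa^*$, for $\kappa$ hyperbolic, are jointly injective. The polynomial generators $\iota$, $Sq^1\iota$, $Sq^2Sq^1\iota,\dots$ of $H^*(K(\Z_2,2))$ pull back under $\kappa=\sum_{l=1}^ma_lb_l$ to
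\[
\kappa_0=\kappa,\qquad\kappa_i=\sum_l\big(a_l^{2^i}b_l+a_lb_l^{2^i}\big)\quad(i\geq1).
\]
The Jacobian of $\kappa_0,\dots,\kappa_{m-1}$ with respect to $b_1,\dots,b_m$ is $\det(a_l^{2^i})\neq0$. So these $m$ polynomials are algebraically independent. As $m$ is arbitrary, $\varphi=0$.
\end{proof}

\section{Proof of Theorem \ref{corank}}

For $i\geq0$ let $R_i=H^*(BO(k+i)\times BO(i))$. This is the ring of polynomials which are symmetric in variables $u_1,\dots,u_{k+i}$, and also in variables $v_1,\dots,v_i$. Write $\gamma_{k+i}$ and $\gamma_i$ for the two universal bundles. The mod $2$ Euler class of $\Hom(\gamma_i,\gamma_{k+i})$ is $\epsilon_i=\prod_{a,b}(u_a+v_b)$.

Let $r_i\co H\to R_i$ be evaluation on $\gamma_{k+i}-\gamma_i$, and put $J_i=\ker r_i$ and $J_{-1}=H$. Setting $u_{k+i}=v_i$ turns $r_i(a)$ into $r_{i-1}(a)$. So the $J_i$ form a decreasing sequence of ideals, and each $J_iU$ is an $\A$-submodule of $HU$. The next two lemmas are mod $2$ forms of results of Pragacz \cite{Pr} on degeneracy loci; compare \cite{KT,FM}. We include proofs.

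\begin{lemma}\label{avoid}
If $f\co M^m\to N^{m+k}$ has corank at most $c$, then $a(\nu_f)=0$ for all $a\in J_c$.
\end{lemma}

\begin{proof}
The group $G=O(m)\times O(m+k)$ acts on $\Hom(\R^m,\R^{m+k})$. Let $X_i$ be the open set of maps whose kernel has dimension at most $i$, and let $Y_i=X_i\setminus X_{i-1}$, for $0\leq i\leq m$. By polar decomposition, the Borel construction on $Y_i$ is equivalent to $BO(k+i)\times BO(i)\times BO(m-i)$. The normal bundle of $Y_i$ in $X_i$ is $\Hom(\gamma_i,\gamma_{k+i})$, and its Euler class $\epsilon_i$ is not a zero divisor. By the Gysin sequence, the restriction $H_G^*(X_i)\to H^*_G(X_{i-1})\oplus H^*_G(Y_i)$ is injective.

The class $a(\gamma_{m+k}-\gamma_m)$ restricts to $r_i(a)$ on $Y_i$, and this is zero for $i\leq c$. By induction the class vanishes in $H^*_G(X_c)$. The differential $df$ gives a map from $M$ to the Borel construction on $X_c$, under which this class pulls back to $a(\nu_f)$.
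\end{proof}

\begin{lemma}\label{layer}
The map $r_i$ induces an isomorphism $J_{i-1}/J_i\cong\epsilon_iR_i$.
\end{lemma}

\begin{proof}
This is clear for $i=0$. For $i>0$, a class $a$ lies in $J_{i-1}$ if and only if $r_i(a)$ vanishes on setting $u_{k+i}=v_i$. By symmetry, this is equivalent to $r_i(a)\in\epsilon_iR_i$. It remains to see that $\epsilon_iR_i\subseteq r_i(H)$. Let $\mu$ and $\nu$ be partitions with at most $k+i$ and $i$ parts. The factorization formula for supersymmetric Schur functions \cite[Theorem 6.20]{BR} provides a Schur function $s_\lambda\in H$ with $r_i(s_\lambda)=\epsilon_is_\mu(u)s_\nu(v)$. The products $s_\mu(u)s_\nu(v)$ span $R_i$.
\end{proof}

\begin{lemma}\label{neg}
The $\A$-module $(H/J_c)U$ is negligible.
\end{lemma}

\begin{proof}
It suffices to treat $(J_{i-1}/J_i)U$ for each $i\leq c$. For a virtual bundle $\beta$, let $\Th(\beta)$ be the cohomology of its Thom spectrum. We ignore shifts of degree. Put $\alpha=\Hom(\gamma_i,\gamma_{k+i})\oplus\gamma_{k+i}$. Since $Sq(\epsilon_i)=w(\Hom(\gamma_i,\gamma_{k+i}))\,\epsilon_i$, Lemma \ref{layer} identifies $(J_{i-1}/J_i)U$ with $\Th(\alpha-\gamma_i)$.

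For $0\leq l\leq i$, let $\alpha_l$ be the restriction of $\alpha$ to $B_l=BO(k+i)\times BO(l)$. Its mod $2$ Euler class is
\[
\prod_a\Big(u_a^{\,i-l+1}\prod_{b\leq l}(u_a+v_b)\Big)\neq0,
\]
so $\Th(\alpha_l)$ is isomorphic to the ideal of $H^*(B_l)$ generated by this class. With $W=\Z_2^{k+i+l}$ we have $D\subseteq H^*(B_l)\subseteq H^*W$. By Proposition \ref{key}, $\Th(\alpha_l)$ is negligible.

For $l\geq1$, multiplication by $w_l(\gamma_l)$ and restriction to $B_{l-1}$ give an exact sequence of $\A$-modules
\[
0\to\Th(\alpha_l)\to\Th(\alpha_l-\gamma_l)\to\Th(\alpha_{l-1}-\gamma_{l-1})\to0.
\]
By induction on $l$, each $\Th(\alpha_l-\gamma_l)$ is negligible. Now take $l=i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corank}]
For each $s\geq2$ choose a closed manifold $N_s$ with a map to $K(\Z_2,2)$ which induces isomorphisms on cohomology in degrees at most $s$. As in \cite{GS}, one can take the boundary of a regular neighbourhood of a finite skeleton in a Euclidean space of large dimension. Let $\sigma$ be the top cohomology class of the torus $(S^1)^{k-2}$, and put
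\[
x_s=\iota\times\sigma\in H^k\big(N_s\times(S^1)^{k-2}\big).
\]
Let $\Phi_s$ be the finite set of $\A$-linear maps $(H/J_c)U\to Z/Z^{>s}$ of degree $2-k$ which send $U$ to $\iota$.

Suppose that $x_s$ is realized by a map $f$ of corank at most $c$. By Lemma \ref{avoid}, $\varphi_f$ factors through $(H/J_c)U$. Integration over the torus is $\A$-linear, because all Steenrod squares of positive degree vanish on a torus. Composing $\varphi_f$ with it, and discarding degrees above $s$, gives an element of $\Phi_s$.

If this happened for every $s$, then the inverse limit of the non-empty finite sets $\Phi_s$ would be non-empty. An element of the limit is an $\A$-linear map $(H/J_c)U\to Z$ sending $U$ to $\iota$, contrary to Lemma \ref{neg}. So some $x_s$ is not realized by a map of corank at most $c$.
\end{proof}

\section{Proof of Corollary \ref{multi}}

The \emph{local algebra} of a map germ $(\R^m,0)\to(\R^{m+k},0)$ is the quotient of the ring of smooth function germs by the ideal generated by its components. It is unchanged by suspension, and it is finite-dimensional for a stable germ. By Mather's theorem \cite{Ma}, two stable germs with the same source and target dimensions are equivalent if their local algebras are isomorphic.

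Let $\theta=\{\eta_1,\dots,\eta_s\}$, let $\Lambda_a$ be the local algebra of $\eta_a$, and put $\Lambda=\Lambda_1\times\dots\times\Lambda_s$ and $\ell=\dim_\R\Lambda$. Corollary \ref{multi} follows from Theorem \ref{corank}, with $c=\ell$, and the next lemma.

\begin{lemma}
Let $f\co M^m\to N^{m+k}$ be a stable map of closed manifolds. If $\dim\ker df_p\geq\ell$ at some point $p$, then $f$ has a $\theta$-point.
\end{lemma}

\begin{proof}
Every map close enough to $f$ is equivalent to $f$. So, by Mather's theorem, it suffices to find arbitrarily small perturbations of $f$ having a fibre of exactly $s$ points, with local algebras $\Lambda_1,\dots,\Lambda_s$.

Choose coordinates $z_1,\dots,z_m$ centred at $p$ such that the first $\ell$ coordinate directions lie in $\ker df_p$. Choose also a chart centred at $f(p)$, in which $f$ has components $f_1,\dots,f_{m+k}$. Let $\lambda_1,\dots,\lambda_\ell$ be a basis of $\Lambda$, and put $\lambda_i=0$ for $i>\ell$.

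For small $t>0$, substituting $z_i=t\lambda_i$ defines an algebra homomorphism $\ev_t$ from smooth functions to $\Lambda$. Its $a$-th component is computed by Taylor expansion at the point $p_a$ whose coordinates are the residues of the $t\lambda_i$ in the residue field $\R$ of $\Lambda_a$. The map $\ev_t$ is already surjective on linear functions. So the points $p_a$ are distinct, and the ideal $I_t=\ker\ev_t$ has zero set $\{p_1,\dots,p_s\}$ and local quotient $\Lambda_a$ at $p_a$.

By the choice of coordinates, $\ev_t(f_j)=O(t^2)$. Hence $\ev_t(f_j)=\ev_t(h_j)$ for a linear function $h_j$ of $z_1,\dots,z_\ell$ with coefficients $O(t)$. Subtract from each $f_j$ the product of $h_j$ and a fixed bump function equal to $1$ near $p$. This gives a map $f_t$ whose components lie in $I_t$, and $f_t\to f$ in the $C^\infty$ topology as $t\to0$.

The algebra $\Lambda_a$ has a presentation with $k$ more relations than variables, given by $\eta_a$. The minimal number of relations, minus the number of variables, is the same for all presentations. So the germ of $I_t$ at $p_a$ can be generated by $m+k$ elements.

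Choose finitely many functions $g_b\in I_t$, compactly supported in the preimage of the target chart, which generate $I_t$ locally at each point of a neighbourhood of $f_t^{-1}(0)$. Consider $f'=f_t+\sum_bg_be_b$, for small vectors $e_b\in\R^{m+k}$. By Nakayama's lemma, for almost all choices of the $e_b$ the components of $f'$ generate the germ of $I_t$ at each $p_a$. Since $m<m+k$, Sard's theorem shows that for almost all small choices $f'$ takes the value $0$ at no other point. Such an $f'$ is the required perturbation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{Zeroes of polynomials over finite fields}, Amer. J. Math. 86 (1964), 255--261.

\bibitem{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987), 118--175.

\bibitem{Ca} G. Caldini, \emph{On smooth approximation of integral cycles mod 2}, arXiv:2511.10545.

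\bibitem{CF} P. E. Conner and E. E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem{CG} D. Crowley and M. Grant, \emph{Immersed but not embedded homology classes}, arXiv:2412.15359.

\bibitem{Cs} A. Cs\'epai, \emph{Cobordisms of singular maps}, arXiv:2006.00852.

\bibitem{FM} L. M. Feh\'er and \'A. K. Matszangosz, \emph{Obstructions for Morin and fold maps: Stiefel--Whitney classes and Euler characteristics of singularity loci}, arXiv:2502.07379.

\bibitem{GJS} M. Grant, M. Jung and B. Schutte, \emph{On realisability of twisted homology}, arXiv:2607.24462.

\bibitem{GS} M. Grant and A. Sz\H{u}cs, \emph{On realizing homology classes by maps of restricted complexity}, Bull. Lond. Math. Soc. 45 (2013), 329--340; arXiv:1111.0249.

\bibitem{GS2} M. Grant and A. Sz\H{u}cs, \emph{Homologies are infinitely complex}, arXiv:1309.1445.

\bibitem{GST} M. Grant, A. Sz\H{u}cs and T. Terpai, \emph{Realizing homology classes up to cobordism}, arXiv:1602.05759.

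\bibitem{KT} B. Kalm\'ar and T. Terpai, \emph{Relations among characteristic classes and existence of singular maps}, arXiv:1005.1297.

\bibitem{La} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES 75 (1992), 135--244.

\bibitem{Lee} C.-N. Lee, \emph{Stable splittings of the dual spectrum of the classifying space of a compact Lie group}, Amer. J. Math. 114 (1992), 139--162.

\bibitem{Ma} J. N. Mather, \emph{Stability of $C^\infty$ mappings, IV: Classification of stable germs by $\R$-algebras}, Publ. Math. IH\'ES 37 (1969), 223--248.

\bibitem{Pr} P. Pragacz, \emph{Enumerative geometry of degeneracy loci}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 413--454.

\bibitem{Sch} L. Schwartz, \emph{Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture}, University of Chicago Press, 1994.

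\bibitem{Se} J.-P. Serre, \emph{Cohomologie modulo 2 des complexes d'Eilenberg--MacLane}, Comment. Math. Helv. 27 (1953), 198--232.

\bibitem{Te} P. Teichner, \emph{6-dimensional manifolds without totally algebraic homology}, Proc. Amer. Math. Soc. 123 (1995), 2909--2914.

\bibitem{Th} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. 28 (1954), 17--86.

\bibitem{We} R. Wells, \emph{Cobordism groups of immersions}, Topology 5 (1966), 281--294.

\end{thebibliography}

\end{document}
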